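# Optimal Lattice Path-Integrals and the Radius of Emergent Hyperbolic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the Euclidean path-integral for the vacuum of a free massless scalar over all planar lattices and all real nearest neighbor couplings. For $N$ boundary sites and relative error $\varepsilon$ in every mode, the least number of lattice sites is of order $N\log(1/\varepsilon)$. We also prove that no accurate lattice has smaller minimal cuts, or thins out faster with depth, than a hyperbolic space of radius $L_\varepsilon=\pi^{-2}\log\coth(\varepsilon/2)$ in lattice units, up to subleading terms. A single lattice with positive couplings attains both the optimal order of size and the radius $L_\varepsilon+1/10$. It is built from a coarse-graining step which can be iterated with no accumulation of error.

## 1 Introduction

Tensor networks suggest that the extra dimension of AdS/CFT [1] records how a quantum state is assembled scale by scale [2, 3]. Miyaji, Takayanagi and Watanabe [4] gave this idea a field theoretic form. They noticed that the path-integral for the vacuum of a free scalar hardly changes if momenta $|k|\gg1/z$ are dropped at Euclidean time $z$. They read this cut off as a discretization of the hyperbolic plane, and conjectured that the optimized path-integral is a time slice of AdS. Their cut off acts in momentum space, one component of their metric is fixed by symmetry, and no comparison with other discretizations is made.

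Later work obtained the hyperbolic metric by minimizing the Liouville action, which is postulated as the cost [5]. It was also related to Euclidean MERA by matching linear maps at low energies [6, 7]. These arguments do not say how small an actual lattice of given accuracy can be, or what its curvature is.

Quantitative results come from other directions. Wavelet circuits for free fields have rigorous error bounds in terms of properties of their filters [8, 9]. For the scalar, their exponential convergence in the depth per layer was found numerically [9]. Zolotarev's approximation of the square root gives optimal grids in the time direction [10], and has recently been applied to continuous tensor networks [11]. These grids keep the full spatial resolution in every row, so for our problem they use order $N\log N\log(1/\varepsilon)$ sites. Spatial coarsening away from a boundary is known for high order finite elements [12], whose actions are not planar nearest neighbor ones. Lower bounds from the entanglement spectrum are known for Gaussian fermionic matrix product states [13].

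Here we treat the optimization of [4] as a counting problem, with no cost functional or symmetry assumed. We remove the factor $\log N$ while keeping the lattice planar and its couplings positive, and we prove that the resulting size is optimal. We then show that the limiting geometry is hyperbolic and find its radius to within a tenth of a lattice spacing. To our knowledge these statements are new. They concern the free scalar, which is the model analyzed in [4], and we make no claim about interacting CFTs.

In section two we define the problem and state the results. In section three we construct the lattice, and in section four we prove the lower bounds. Section five discusses what remains open. Two technical estimates are proved in the appendices.

## 2 Lattice Path-integrals and Hyperbolic Geometry

### 2.1 Setup

The vacuum of the massless scalar on a ring of $N$ sites is $\Psi\propto e^{-\frac12\phi^T\Omega\phi}$. The kernel $\Omega$ has eigenvalues $2|\sin(k/2)|$ with $k\in\frac{2\pi}{N}\mathbb Z_N$.

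A *lattice* $G$ is a finite graph drawn without crossings in a disk, which meets the boundary circle exactly in these $N$ sites. Its links carry real couplings $\gamma_{uv}$ of either sign. We require only that the integral

$$
\Psi_G[\phi]=\int\prod_{v\ \rm interior}d\phi_v\;e^{-\frac12\sum_{\langle uv\rangle}\gamma_{uv}(\phi_u-\phi_v)^2}\;\propto\;e^{-\frac12\phi^TK\phi}
$$

converges. The form $\frac12\phi^TK\phi$ is the minimum of the action at fixed boundary values. We call $G$ *$\varepsilon$-accurate* if, as quadratic forms,

$$
e^{-\varepsilon}\Omega\le K\le e^{\varepsilon}\Omega. \tag{1}
$$

Away from the zero mode, the variance of every smeared field or momentum is then correct within a factor $e^{\pm\varepsilon}$, at all length scales. The overlap with the vacuum is at least $(\cosh\frac\varepsilon2)^{-N/2}\ge e^{-N\varepsilon^2/16}$.

We describe the geometry of $G$ by three quantities.

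- The *size* $|G|$ is the number of sites.
- For a boundary interval $A$, $\mathrm{cut}(A)$ is the least number of sites whose removal disconnects $A$ from the other boundary sites. Boundary sites may be removed. This is the lattice version of the Ryu–Takayanagi length [14].
- $\mathcal N(r)$ is the number of sites at depth $r$, defined as follows. A *gap* is an open arc between neighboring boundary sites. A *curve* may meet $G$ only at sites, and its length is the number of sites it meets. Let $d(x,v)$ be the least length of a curve from the gap $x$ to the site $v$. The depth of $v$ is $\min_xd(x,v)$.

For comparison, consider the hyperbolic metric $ds^2=dr^2+e^{-2r/L}dx^2$ of radius $L$, with $r\ge0$ and $x\sim x+N$. Its area is $NL$ and its circumference at depth $r$ is $Ne^{-r/L}$. An interval of length $\ell\le N/2$ is spanned by a geodesic of length $2L\,\mathrm{arcsinh}(\ell/2L)$. This is of order $L\log(1+\ell/L)$, and grows as $2L\log\ell$ for large $\ell$.

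### 2.2 Main Results

We write

$$
\Lambda=\log\frac1\varepsilon,\qquad L_\varepsilon=\frac1{\pi^2}\log\coth\frac\varepsilon2 .
$$

Throughout, $\varepsilon$ is below a sufficiently small absolute constant, $N\ge\Lambda$, and $c_0,C$ denote positive absolute constants. In both theorems $A$ is any interval of $\ell$ sites with $3\le\ell\le N/2$.

**Theorem 1.** *Every $\varepsilon$-accurate lattice satisfies:*

(a) $|G|\ge c_0N\Lambda$.

(b) $\mathrm{cut}(A)\ge c_0\Lambda\log(1+\ell/\Lambda)$ *and* $\mathrm{cut}(A)\ge2L_\varepsilon\log\ell-C\Lambda(\Lambda+\log\log\ell)$.

(c) $\mathcal N(r)\ge\varepsilon^4r^{-1}Ne^{-r/L_\varepsilon}$, *whenever the right-hand side is at least one.*

**Theorem 2.** *Let $N$ be a power of two and $L=L_\varepsilon+1/10$. There is an $\varepsilon$-accurate lattice with positive couplings and at most five links per site such that:*

(a) $|G|\le CN\Lambda$.

(b) $\mathrm{cut}(A)\le C\Lambda\log(1+\ell/\Lambda)$ *and* $\mathrm{cut}(A)\le2L\log\ell+C\Lambda(\Lambda+\log\log\ell)$.

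(c) $\mathcal N(r)\le\varepsilon^{-C}r^2Ne^{-r/L}$ *for all $r\ge1$.*

Thus one lattice minimizes the size and all interval cuts simultaneously, up to constant factors. At large scales, its cuts and its rate of thinning both give the optimal curvature radius to within $1/10$.

## 3 Hyperbolic Lattice from Euclidean Path-integral

Near the boundary we use a coarse-graining block which keeps the size small. Further in we use a ladder which gives the sharp radius.

### 3.1 Rows of the Diagonal Lattice

Take rings of $M$ sites, each shifted by half a spacing from the previous one. Join each site $x$ to the sites $x\pm\frac12$ of the next ring, with a coupling $\gamma$ that depends only on the row. For $k\in(-\pi,\pi]$ put $s=|\sin(k/2)|$ and $c=\cos(k/2)$.

Let $\phi,\phi'$ be the amplitudes above and below one row of links. The current entering at the top is $J=2\gamma(\phi-c\phi')$, and the current leaving at the bottom is $J'=2\gamma(c\phi-\phi')$. With $\psi=J/2s$ this reads

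$$
c\begin{pmatrix}\phi\\ \psi\end{pmatrix}=T_\gamma(s)\begin{pmatrix}\phi'\\ \psi'\end{pmatrix},\qquad T_\gamma(s)=\begin{pmatrix}1&s/\gamma\\ \gamma s&1\end{pmatrix}.
$$

The vacuum is $\psi=\phi$, and it is preserved by rows with $\gamma=1$. For $n$ rows, numbered from the top, define polynomials by $(a,b)=(1,1)T_{\gamma_1}\cdots T_{\gamma_n}$. They obey

$$
a(s)b(-s)+a(-s)b(s)=2(1-s^2)^n. \tag{2}
$$

We will specify the couplings through a polynomial $P$. Write $y=\sin^2\beta$ and $\langle f\rangle=\frac2\pi\int_0^{\pi/2}f\,d\beta$, and set

$$
F(s)=\Big\langle\frac{s}{(s^2+(1-s^2)y)\,P(y)}\Big\rangle. \tag{3}
$$

The next lemma is Richards' synthesis of transmission lines [15] in our notation.

**Lemma 1.** *Let $P$ have degree at most $n$, be positive on $[0,1]$, and satisfy $P(0)=1$. There are $\gamma_1,\dots,\gamma_n>0$ such that $a$ has no zeros in $\mathrm{Re}\,s\ge0$, and*

$$
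\frac ba=F,\qquad a(s)a(-s)=(1-s^2)^nP\Big(\frac{-s^2}{1-s^2}\Big). \tag{4}
$$

*Proof.* The last expression is an even real polynomial of degree $2n$, positive on the imaginary axis. Factor it so that $a(0)=1$ and all zeros of $a$ lie in $\mathrm{Re}\,s<0$. Partial fractions give a real $b$ of degree at most $n$ obeying (2). The real part of $b/a$ at $s=i\tan\beta$ is $1/P(y)$, so Poisson's formula gives $b/a=F$. In particular $F$ maps the right half plane into a compact subset of it.

Put $\gamma=1/F(1)>0$ and $(a',b')=(a-\gamma sb,\;b-sa/\gamma)/(1-s^2)$. The numerators vanish at $s=1$ by the choice of $\gamma$, and at $s=-1$ by (2). So $a',b'$ are polynomials of degree at most $n-1$. They satisfy $(a,b)=(a',b')T_\gamma$, and (2) with $n-1$ in place of $n$. For $F'=b'/a'$,

$$
\frac{1-\gamma F'}{1+\gamma F'}=\frac{1+s}{1-s}\cdot\frac{1-\gamma F}{1+\gamma F}.
$$

By the maximum principle, $F'$ also maps the right half plane into a compact subset of it. A zero of $a'$ there would be a zero of $b'$, hence of $a$, which is impossible. After $n$ such steps we reach constants, and they are $(1,1)$ because $T_\gamma(0)=1$. ∎

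For $0<s<1$ define

$$
\rho(s)=\frac{a(-s)}{a(s)},\qquad t(s)=\frac{(1-s^2)^{n/2}}{a(s)},\qquad \zeta(s)=\frac{1-s}{1+s}.
$$

The function $(1+s)^{2n}/a(s)^2$ is bounded and analytic in the right half plane, with boundary modulus $1/P$. Its modulus is therefore at most the Poisson integral $F$. Together with (4) this gives

$$
t^2\le\zeta^nF,\qquad \rho=t^2P\Big(\frac{-s^2}{1-s^2}\Big). \tag{5}
$$

If primes now refer to the bottom of all $n$ rows, then (2) gives

$$
\phi'+F\psi'=t(\phi+\psi),\qquad \phi-\psi=\rho(\phi+\psi)-2t\psi'. \tag{6}
$$

### 3.2 A Reflectionless Coarse-graining Step

Let $M$ and $n$ be even. We attach a lattice with $M/2$ boundary sites to the even sites of the bottom ring. This abrupt decimation produces an error, and we choose the rows above it to cancel that error.

Suppose first that the attached kernel is $\kappa$ times the vacuum kernel of $M/2$ sites. It couples each mode with $0<|k|\le\pi/2$, labeled 1, to the mode $k\pm\pi$, labeled 2. For mode 2 the roles of $s$ and $c$ are exchanged, and $0<s\le c$. The attached quadratic form is $2\kappa sc|\phi_1'+\phi_2'|^2$, so

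$$
\psi_1'=\kappa c(\phi_1'+\phi_2'),\qquad \psi_2'=\kappa s(\phi_1'+\phi_2').
$$

Let $\hat K=\Omega^{-1/2}K\Omega^{-1/2}$ and $\mathcal R=(1-\hat K)(1+\hat K)^{-1}$. Condition (1) is equivalent to $\|\mathcal R\|\le\sigma\equiv\tanh(\varepsilon/2)$. The matrix $\mathcal R$ maps $\Omega^{1/2}(\phi+\psi)$ to $\Omega^{1/2}(\phi-\psi)$. Solving (6) we find

$$
\mathcal R=\begin{pmatrix}\rho(s)&0\\0&\rho(c)\end{pmatrix}-g\,vv^T,\qquad v=\begin{pmatrix}\sqrt c\,t(s)\\ \sqrt s\,t(c)\end{pmatrix},\qquad g=\frac2{\kappa^{-1}+H}, \tag{7}
$$

where $H=cF(s)+sF(c)$.

Put $\tau=s^2/c^2$. By (5), $\rho(s)=v_1^2P(-\tau)/c$. So for $\kappa=1$ the reflection $\mathcal R_{11}$ vanishes if $H=1$ and $P(-\tau)=c$. The single function $P(y)=(1-y)^{-1/2}$ satisfies both conditions, because (3) then gives $cF(s)=\frac2\pi\arctan(c/s)$. A finite lattice needs a polynomial, which we construct in appendix A.

**Lemma 2.** *For each $m\ge2$ there is a polynomial $P$ of degree less than $3m$, positive on $[0,1]$ and with $P(0)=1$, such that for $0<s\le c$*

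$$
|H-1|\le\frac{5\tau^m}{s},\qquad \Big|\frac{P(-\tau)}c-1\Big|\le21m\,\tau^m\zeta(s)^{-2m}.
$$

A *block* has $n=4m$ rows. The top $m$ couplings equal one, and the other $3m$ realize this $P$ by Lemma 1. The top rows multiply $(a,b)$ by $(1+s)^m$, so (4)–(7) hold with $n=4m$. They also give $|\rho|\le\zeta^m$, since $|a(-s)|\le a(s)$ for the lower rows alone.

**Proposition 1.** *Let $m\ge2$ and $260\,m\,5^{-m}\le\tanh(\varepsilon/2)$. A block placed on any $\varepsilon$-accurate lattice with $M/2$ boundary sites gives an $\varepsilon$-accurate lattice with $M$ boundary sites.*

*Proof.* The kernel at the top is a minimum of the action, so it is monotone in the attached kernel. It suffices to treat $\kappa=e^{\pm\varepsilon}$ in (7). The modes $k=0,\pi$ are exact: the first has zero action, and the second decouples in the top row, where $\gamma=1$.

For the other pairs write $\zeta_1=\zeta(s)$, $\zeta_2=\zeta(c)$ and $\mu=\tau\zeta_1=s^2/(1+s)^2$. Then

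$$
\zeta_2\le\mu\le\min(s^2,1/5),\qquad \mu^m/s\le5^{1-m}s.
$$

By Lemma 2, $\delta\equiv\zeta_1^m|H-1|\le5\mu^m/s\le1$, so $\zeta_1^mH\le2$. By (5), $v_i^2\le\zeta_i^{4m}H$. Also $gH\le2$. With $g_0=2/(\kappa^{-1}+1)$ we have $|1-g_0|=\sigma$ and $|g-g_0|\le g|H-1|$.

The three terms in $\mathcal R_{11}=(\rho(s)-v_1^2)+(1-g_0)v_1^2+(g_0-g)v_1^2$ therefore obey

$$
|\rho(s)-v_1^2|\le42m\mu^m,\qquad \sigma v_1^2\le\sigma(1-s)+\delta,\qquad |g-g_0|v_1^2\le2\delta .
$$

The other entries obey $|\mathcal R_{12}|\le2\mu^m$ and $|\mathcal R_{22}|\le3\mu^m$. Adding these bounds,

$$
\|\mathcal R\|\le\sigma(1-s)+(42m+20)\frac{\mu^m}s\le\sigma-s\,\big(\sigma-260\,m\,5^{-m}\big)\le\sigma.\qquad∎
$$

The error made by a block at small momentum is proportional to $s$, and so is the damping of the error it inherits. This is why $\varepsilon$ does not grow under iteration. We take the least admissible $m$, so that $n=4m$ is of order $\Lambda$.

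### 3.3 A Ladder with the Optimal Radius

The ladder starts from the Zolotarev-type grid of [10] and adds spatial coarsening. Put

$$
L=L_\varepsilon+\tfrac1{10},\qquad \eta=\frac1{2L},\qquad q=e^{-\eta},\qquad W=200L,\qquad \alpha_j=\frac{q^{-j}-q^{j+1}}W .
$$

Consider first infinitely many unshifted rings $j=0,1,\dots$ of $N'$ sites, defined as the limit of finite stacks with a free end. Ring $j$ has horizontal coupling $\alpha_{2j}$, and is joined to ring $j+1$ by vertical links of coupling $1/\alpha_{2j+1}$. With $\omega=2|\sin(k/2)|$, the kernel $K_0$ is given by

$$
\frac{K_0}\omega=\alpha_0\omega+\cfrac1{\alpha_1\omega+\cfrac1{\alpha_2\omega+\cdots}} .
$$

We use Ramanujan's identity [16, Ch. 16, Entry 11, with $b=0$]. For $0<q<1$ and $E(z)=\prod_{i\ge0}(1+zq^i)$, it states that

$$
\frac{E(z)-E(-z)}{E(z)+E(-z)}=\cfrac z{1-q+\cfrac{z^2q}{1-q^3+\cfrac{z^2q^3}{1-q^5+\cdots}}} .
$$

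Setting $z=W/\omega$ gives

$$
\frac{K_0}\omega=\frac{1+Z}{1-Z},\qquad Z=\prod_{i\ge0}\frac{\omega-Wq^i}{\omega+Wq^i}.
$$

Extend the product to all integers $i$. Its modulus becomes $\Theta(u)=\prod_i|\tanh\frac{u+i\eta}2|$ with $u=\log(\omega/W)$. Since $\omega\le2$, the added factors give $|Z|\le e^{12L/W}\Theta$.

Between consecutive zeros $\log\Theta$ is concave and symmetric, so its maximum is at $u=\eta/2$. The Fourier transform of $\log|\tanh(u/2)|$ is $-\frac\pi\nu\tanh\frac{\pi\nu}2$, and Poisson summation gives

$$
\log\Theta(\eta/2)=-\frac{\pi^2}{2\eta}+\sum_{j\ge1}\frac{(-1)^{j+1}}j\tanh\frac{\pi^2j}\eta\le-\pi^2L+\log2 .
$$

Hence $|Z|\le2e^{0.06-\pi^2/10}\tanh(\varepsilon/2)<0.8\tanh(\varepsilon/2)$, and so $|\log(K_0/\omega)|\le0.8\,\varepsilon$.

Now we coarsen. For rings of spacing $\Delta$ we use the couplings $\alpha_{2j}/\Delta$ and $\Delta/\alpha_{2j+1}$. Let

$$
\delta_i=\frac\varepsilon{20i^2},\qquad j_i=\Big\lceil L\log\Big(1+\frac{2^{i-1}W}{\delta_i}\Big)\Big\rceil\le L(i\log2+2\log i)+C\Lambda^2. \tag{8}
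$$

For $i=1,\dots,\log_2N'$ in turn, we double the spacing of everything below ring $j_i$, and attach that part to every second site of this ring. After the last step the lower part has one site per ring. It contributes nothing and is discarded.

**Proposition 2.** *For $N'$ a power of two, the resulting finite lattice is $\varepsilon$-accurate.*

*Proof.* Consider step $i$, and write $\Delta=2^{i-1}$, $\delta=\delta_i$ and $\alpha=\alpha_{2j_i}$. By (8), $\alpha\ge\Delta/\delta$. Normalize the modes by $\phi_x=N'^{-1/2}\sum_k\phi_ke^{ikx}$.

The part below the ring contributes $f(\lambda)|\phi_k|^2$, where $\lambda=4\Delta^{-2}\sin^2(k\Delta/2)$. The function $f$ is increasing and concave, being a minimum of increasing affine functions, and $f(0)=0$. Setting the lower fields to zero shows that $f\le1/\alpha\le\delta^2\alpha/\Delta^2$.

Take a pair of aliased modes, with $\lambda_1=4s^2/\Delta^2$ and $\lambda_2=4c^2/\Delta^2$, where $s^2+c^2=1$ and $s\le c$. Before the step, the quadratic form of the ring and everything below it is

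$$
B=\sum_{l=1,2}\big(\alpha\lambda_l+f(\lambda_l)\big)|\phi_l|^2 .
$$

The step replaces the two terms containing $f$ by $f(c^2\lambda_1)|\phi_1+\phi_2|^2$. We have

$$
0\le f(\lambda_1)-f(c^2\lambda_1)\le s^2f(\lambda_1)\le\tfrac14\delta^2\alpha\lambda_1,\qquad |f(\lambda_2)-f(c^2\lambda_1)|\le\tfrac12\delta^2\alpha\lambda_2,
$$

$$
2f(c^2\lambda_1)|\phi_1\phi_2|\le\delta f(\lambda_1)|\phi_1|^2+\tfrac12\delta\,\alpha\lambda_2|\phi_2|^2 .
$$

So $B$ changes by at most $\delta B$. The boundary kernel then stays between $1-\delta$ and $1+\delta$ times its previous value. Finally $0.8\,\varepsilon-\sum_i\log(1-\delta_i)<\varepsilon$. ∎

### 3.4 Proof of Theorem 2

Stack $I=\min(\lceil\Lambda\rceil,\log_2N)$ blocks. If $N'=N/2^I>1$, attach the ladder for $N'$ sites below them. If $N'=1$, the required kernel is zero and nothing is attached. The lattice is planar, has positive couplings and at most five links per site, and is $\varepsilon$-accurate by Propositions 1 and 2.

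*Size.* The blocks have at most $(2n+1)N$ sites. By (8), the ladder has at most $CN'\Lambda^2\le CN$ sites. This proves (a).

*Cuts.* Number all rings from the boundary, and let ring $T$ have spacing $\Delta_T$. Consider the sites in rings $0,\dots,T$ which lie under $A$. Remove the two extreme ones in each ring, or two at each end in the ring where the ladder is attached. Remove also all those in ring $T$. This isolates $A$, so

$$
\mathrm{cut}(A)\le2T+3+\ell/\Delta_T .
$$

For $\ell\le n$ we use $\mathrm{cut}(A)\le\ell$ instead. For $n<\ell\le2^In$ we take $T=n\lceil\log_2(\ell/n)\rceil$. In both ranges we obtain the first bound in (b). It is at most $C\Lambda^2$ there, so the second bound follows.

For $\ell>2^In$ take the least $i$ with $2^{I+i}\ge\ell$, and $T=nI+j_i+1$. Then (8) gives the second bound. In this range $\log\ell\ge\Lambda\log2$, so the first bound follows from it.

*Depth.* A site in ring $T$ has depth at most $T+1$, so $\mathcal N(r)$ is at most the number of sites in rings $T\ge r-1$. By (8), ring $j$ of the ladder has at most $\varepsilon^{-2}(j+1)^2Ne^{-j/L}$ sites. Sum this over $j\ge r-1-nI$ and use $e^{nI/L}\le\varepsilon^{-C}$. This gives (c) for $r>nI+1$. For smaller $r$, (c) follows from (a). ∎

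## 4 Lower Bounds for Arbitrary Lattices

### 4.1 Cuts and Ranks

Let $K_{BA}$ be the block of $K$ between $A$ and its complement $B$. We use the standard inequality (compare [17])

$$
\mathrm{rank}\,K_{BA}\le\mathrm{cut}(A). \tag{9}
$$

To see it, let $\Sigma$ be a separating set, and let $\phi$ be the classical solution with boundary values $f$ supported in $A$. Impose $\phi_v=0$ for $v\in\Sigma\setminus B$, and $(Kf)_v=0$ for $v\in\Sigma\cap B$. These are $|\Sigma|$ linear conditions on $f$. By uniqueness of the classical solution, they force $\phi=0$ on every component of $G\setminus\Sigma$ which meets $B$. Hence $K_{BA}f=0$.

Below, the boundary sites are at half-integer positions and $A$ is the arc $(0,\ell)$.

### 4.2 Short Intervals

Put $p=\lfloor\frac1{13}\log\frac1{40\varepsilon}\rfloor$, which is of order $\Lambda$.

**Proposition 3.** *For $1\le\ell\le N/2$ and $X=\min(\ell,e^p)$,*

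$$
\mathrm{cut}(A)\ge\min(\ell,p),\qquad \mathrm{cut}(A)\ge\lfloor p\log(1+X/p)\rfloor .
$$

*Proof.* Define $x_1=1$ and $x_{i+1}=\lceil e^{1/p}x_i\rceil$, and keep those $x_i$ which are at most $X$. We have $x_i=i$ for $i\le p$, and $x_i\le p(e^{i/p}-1)$ for all $i$. So the number of points kept is at least each of the two claimed bounds.

Put $\xi_i=x_i-\frac12$. By (9) it suffices to show that the block of $K$ between the sites $\xi_i\in A$ and $-\xi_j\in B$ is invertible.

Summing the Fourier series, the entry of $\Omega$ at separation $1\le d\le N-1$ is

$$
-\Omega(d)=\frac1N\Big[\cot\frac{\pi(d-\frac12)}N-\cot\frac{\pi(d+\frac12)}N\Big]=\frac1\pi\int_0^\infty2\sinh\frac t2\;\frac{e^{-td}+e^{-t(N-d)}}{1-e^{-tN}}\,dt .
$$

For $d=\xi_i+\xi_j$ each exponential is a positive semidefinite matrix. Since $2\sinh(t/2)\ge t$, the block of $-\Omega$ dominates $\pi^{-1}\mathcal C\circ\mathcal C$. Here $\mathcal C_{ij}=1/(\xi_i+\xi_j)$, and $\circ$ is the entrywise product.

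Cauchy's formula and $|\log(\xi_i/\xi_j)|\ge|i-j|/p$ give

$$
(\mathcal C^{-1})_{ii}=2\xi_i\prod_{j\ne i}\Big(\frac{\xi_i+\xi_j}{\xi_i-\xi_j}\Big)^2\le2X\exp\Big(4p\int_0^\infty\log\coth\frac u2\,du\Big)=2Xe^{\pi^2p}.
$$

Taking the trace, $\lambda_{\min}(\mathcal C)\ge e^{-\pi^2p}/2X^2$. By Schur's product theorem, $\mathcal C\circ\mathcal C\ge\lambda_{\min}(\mathcal C)/2X$. The block of $-\Omega$ thus has least eigenvalue at least

$$
\frac{e^{-\pi^2p}}{4\pi X^3}\ge\frac{e^{-13p}}{4\pi}>3\varepsilon .
$$

Since (1) implies $\|K-\Omega\|\le3\varepsilon$, the block of $K$ is invertible. ∎

### 4.3 Long Intervals

The sharp coefficient comes from the conformal map of the disk to a strip, as in the usual computation of the entanglement spectrum. Let $D=\frac N\pi\sin\frac{\pi\ell}N$ be the chord length of $A$.

**Proposition 4.** *If $D\ge3$, then*

$$
\mathrm{cut}(A)\ge2L_\varepsilon\log\frac{\varepsilon^2D}{4\log D}-2 .
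$$

*Proof.* Let $T=2\log(\varepsilon^2D/4\log D)$, which we may assume positive. Put $\nu_*=\pi L_\varepsilon$, so that $\cosh\pi\nu_*=\coth\varepsilon$, and put $\nu_0=\nu_*-1/\log D$.

Let $V$ be spanned by the functions $\sin(\pi j(u/T+\frac12))$ on $|u|\le T/2$, extended by zero, with $1\le j\le\nu_0T/\pi$. Then $\dim V\ge L_\varepsilon T-2$, and $\|\Phi'\|\le\nu_0\|\Phi\|$ for $\Phi\in V$. We show that $\mathrm{rank}\,K_{BA}\ge\dim V$.

Map the disk conformally to a strip of width $\pi$, with $A$ and $B$ as its two edges. The coordinate along either edge is

$$
u(x)=\log\left|\frac{\sin(\pi x/N)}{\sin(\pi(\ell-x)/N)}\right| .
$$

The sum of the two absolute sines is at least $\sin(\pi\ell/N)$, which gives $|du/dx|\le4\cosh^2(u/2)/D$. For $|u|\le T/2$ this is at most $\chi\equiv\varepsilon^2/\log D$.

For $\Phi\in V$ with $\|\Phi\|=1$, let $f_\pm$ equal $\Phi(u(x))$ on $A$ and $\pm\Phi(u(x))$ on $B$. Then $\int|f_\pm'|^2dx\le2\chi\nu_0^2$. The Dirichlet energies of their harmonic extensions, computed in the strip, are

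$$
\mathcal E_+=2\int\nu\tanh\frac{\pi\nu}2\,|\hat\Phi|^2d\nu,\qquad \mathcal E_-=2\int\nu\coth\frac{\pi\nu}2\,|\hat\Phi|^2d\nu .
$$

By appendix B, the values of $f_\pm$ at the sites satisfy

$$
|f_\pm^T\Omega f_\pm-\mathcal E_\pm|\le2\chi\nu_0^2. \tag{10}
$$

Suppose that $\mathrm{rank}\,K_{BA}<\dim V$. Then we can choose $\Phi$ so that $K_{BA}$ annihilates its values on $A$. It follows that $f_+^TKf_+=f_-^TKf_-$, and (1) gives

$$
(1-\tanh\varepsilon)f_-^T\Omega f_-\le(1+\tanh\varepsilon)f_+^T\Omega f_+ .
$$

By (10),

$$
\int\Big[\frac\nu{\sinh\pi\nu}-\tanh\varepsilon\cdot\nu\coth\pi\nu\Big]|\hat\Phi|^2d\nu\le\chi\nu_0^2 .
$$

The bracket is convex and decreasing in $\nu^2$. This follows from the product formula for $\sinh$ and the partial fractions of $\coth$. Since $\int\nu^2|\hat\Phi|^2d\nu\le\nu_0^2$, Jensen's inequality bounds the integral below by the bracket at $\nu_0$. Thus

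$$
1-\frac{\cosh\pi\nu_0}{\cosh\pi\nu_*}\le\chi\nu_0\sinh\pi\nu_0\le\frac{\varepsilon\nu_*}{\log D}.
$$

For small $\varepsilon$, the left side is at least $1-e^{-3/\log D}\ge1/(2\log D)$, while $\varepsilon\nu_*<1/2$. This is a contradiction. ∎

Since $2\ell/\pi\le D\le\ell$, Proposition 4 gives the second bound of Theorem 1(b), which is trivial when $D<3$. The first bound follows from Proposition 3 for $\ell\le\varepsilon^{-6}$. For larger $\ell$, Proposition 4 gives $\mathrm{cut}(A)\ge L_\varepsilon\log\ell$, which implies it.

### 4.4 From Cuts to the Bulk

Planarity enters only now. A curve between two gaps separates the two intervals they bound, so its length is at least their cut. The arguments below are discrete versions of familiar ones in filling geometry [18].

*Proof of Theorem 1(a).* Let $R=\lfloor\frac12\min(p,N/2)\rfloor\ge c_0\Lambda$. Fix a gap $x$ and an integer $1\le r\le R$.

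Let $v$ be the $j$-th boundary site from $x$, counted the shorter way around. Following the circle gives $d(x,v)\le j$. A curve ending at $v$ can be continued to the gap behind $v$, so Proposition 3 gives $d(x,v)\ge\min(j,N-j,p)$. Hence the boundary sites with $d(x,v)\le r$ form exactly an interval of $2r$ sites.

Along a link, $d(x,\cdot)$ changes by at most one. The sites with $d(x,v)=r$ therefore separate this interval from the rest of the boundary, and by Proposition 3 there are at least $2r$ of them. So the ball $d(x,\cdot)\le R$ contains at least $R^2$ sites.

Choose $\lfloor N/2R\rfloor$ gaps, separated from each other by at least $2R$ sites. Their balls are disjoint, since a common site would give a curve of length at most $2R-1$ across a cut of at least $2R$. Thus $|G|\ge NR/4$. ∎

*Proof of Theorem 1(c).* Put $\ell_r=\lceil r\varepsilon^{-3}e^{r/L_\varepsilon}\rceil$. By Proposition 4, every interval with $\ell_r\le\ell\le N-\ell_r$ has cut at least $2r$. Under the hypothesis of (c), the number $M=\lfloor N/\ell_r\rfloor$ is at least four and at least the claimed bound. We find $M$ sites of depth $r$.

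Divide the gaps into $M$ consecutive groups of at least $\ell_r$ gaps. Let $U_i$ be the union of the closures of those faces which can be reached from group $i$ by a curve of length at most $r-1$. Let $Y$ be the union of the closures of all remaining faces. If $U_i$ meets $U_j$, a curve of length at most $2r-1$ joins the two groups. So they are equal or adjacent. As $M\ge4$, no point lies in three of the $U_i$.

The closed sets $U_i$, $U_{i+1}$ and $Y\cup\bigcup_{j\ne i,i+1}U_j$ cover the disk, and they contain three arcs which cover the circle. Regard these arcs as the sides of a triangle. The three sets must have a common point. Otherwise the normalized distances to them would map the triangle to its boundary, with each side mapped into itself, contradicting the no-retraction theorem.

The common point lies in $U_i\cap U_{i+1}\cap Y$, and hence on $G$. Moving along a link if necessary, we may take it to be a site $v_i$. Its depth is at most $r$ because $v_i\in U_i$. It is at least $r$ because $v_i$ touches a face of $Y$. The $M$ sites $v_i$ are distinct, since no point lies in three of the $U_i$. ∎

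## 5 Conclusion and Discussion

We have proved a precise form of the proposal of [4] for the free scalar. Accuracy alone bounds the geometry of a lattice from below by a hyperbolic space, and a local lattice with positive couplings reaches this bound. In lattice units the optimal radius satisfies

$$
\frac1{\pi^2}\log\coth\frac\varepsilon2\;\le\;L_{\rm opt}\;\le\;\frac1{\pi^2}\log\coth\frac\varepsilon2+\frac1{10},
$$

whether it is read from the cuts of long intervals or from the thinning with depth.

For comparison, the cut off $|k|<1/(\lambda z)$ of [4] has relative error $e^{-2/\lambda}$. If we assign it the spacing $\pi\lambda z$ in both directions, its radius is $\Lambda/2\pi$. The optimum is asymptotically smaller by the factor $2/\pi$. Our bounds also show a volume law for cuts at $\ell\lesssim\Lambda$, which turns into a logarithm at larger $\ell$. A similar crossover was argued for in [4] with the central charge as the large parameter. Here it is produced by the accuracy.

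The size of a lattice is dominated by the region near the boundary. Minimizing it up to a constant factor therefore does not fix the deep geometry, which is fixed by the cuts and by $\mathcal N(r)$. We have not found the leading constant in the size, nor closed the gap of $1/10$ in the radius. We have also not constructed a unitary MERA, or the time component of the metric.

The main open problem is the extension to interacting CFTs, where the rank in (9) must be replaced by a many-body Schmidt rank.

## Appendix A: Construction of the Polynomial

Here we prove Lemma 2. We use a convex functional of the type introduced for the rational covariance extension problem [19], with a singular weight that enforces accuracy at low momentum.

Let $w=\cos\beta=\sqrt{1-y}$, and let $P_0$ be the Taylor polynomial of $1/w$ in $y$ of degree $m-1$. The Taylor coefficients are positive and decreasing, so $u_0=wP_0$ obeys $w\le u_0\le1$ and $1-u_0\le y^m$.

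Among polynomials $P=P_0+y^mQ$ with $\deg Q<2m$ and $P\ge0$ on $[0,1]$, we minimize

$$
\mathcal J(P)=\langle y^{-2m}h(u)\rangle,\qquad u=wP,\qquad h(u)=u-1-\log u .
$$

For $u\le1$ we have $h(u)\le(1-u)^2(\frac12-\log u)$. Hence

$$
\mathcal J(P_0)\le\tfrac12-\langle\log\cos\beta\rangle=\tfrac12+\log2<1.2 .
$$

For all $u>0$ we have $h(u)\ge(u-1)^2/(2\max(1,u))$, which implies $|u-1|\le\sqrt{2h}+2h$. Since $wQ=y^{-m}(u-u_0)$, Cauchy–Schwarz gives

$$
\langle w|Q|\rangle\le1+\sqrt{2\mathcal J}+2\mathcal J<5\qquad\text{whenever }\mathcal J\le1.2. \tag{11}
$$

So this sublevel set is bounded, and by Fatou's lemma a minimizer exists. From now on $P$ is a minimizer.

Suppose that $P$ vanished somewhere in $(0,1]$. As a smooth nonnegative function of $\beta\in\mathbb R$, it would vanish at least quadratically. Then

$$
\frac d{dt}\mathcal J(P+ty^m)=\Big\langle y^{-m}\Big(w-\frac1{P+ty^m}\Big)\Big\rangle\to-\infty\qquad(t\downarrow0),
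$$

contradicting minimality. So $P>0$ on $[0,1]$, and all variations of $Q$ are allowed. With $\mathcal D=1/P-w=O(y^m)$, stationarity gives

$$
\langle\mathcal D\,y^j\rangle=0,\qquad -m\le j<m. \tag{12}
$$

By the case $j=-m$, the positive and negative parts of $y^{-m}\mathcal D$ have equal integrals. Where $\mathcal D<0$ we have $u>1$, and $|\mathcal D|\le1-1/u\le\sqrt{2h}$. Therefore

$$
\langle y^{-m}|\mathcal D|\rangle\le2\sqrt{2\mathcal J}<3.1 .
$$

Replacing $1/P$ by $w$ in (3) gives $H=1$ exactly. Hence

$$
H-1=sc\Big\langle\frac{\mathcal D}{s^2+c^2y}\Big\rangle+sc\Big\langle\frac{\mathcal D}{c^2+s^2y}\Big\rangle .
$$

We may insert $(-\tau/y)^m$ in the first bracket and $(-\tau y)^m$ in the second. Indeed, each insertion changes the factor multiplying $\mathcal D$ by a Laurent polynomial covered by (12). This yields

$$
|H-1|\le3.1\,\tau^m\Big(\frac cs+\frac sc\Big)\le\frac{5\tau^m}s .
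$$

For the second estimate, note that $\cos\beta\,Q(\sin^2\beta)$ is a sum of $4m$ exponentials $e^{ij\beta}$, with $j$ odd and $|j|<4m$. By (11) their coefficients have modulus at most 5. Continue to $\cos\beta=1/c$ and $\sin\beta=is/c$, where $y=-\tau$ and $e^{i\beta}=\zeta(s)^{1/2}$. We obtain

$$
|Q(-\tau)|/c\le20m\,\zeta(s)^{-2m}.
$$

Finally, the Taylor series of $c=(1+\tau)^{-1/2}$ alternates and $\tau\le1$, so $|P_0(-\tau)-c|\le\tau^m/2$. Together these give $|P(-\tau)/c-1|\le21m\,\tau^m\zeta(s)^{-2m}$. ∎

## Appendix B: Lattice and Continuum Energies

Let $f=N^{-1/2}\sum_kf_ke^{ikx}$ be a function on the circle of length $N$ with square integrable derivative. The Dirichlet energy of its harmonic extension is $\mathcal E=\sum_k|k||f_k|^2$. We show that its values at the sites obey

$$
|f^T\Omega f-\mathcal E|\le\int|f'|^2dx,
$$

which gives (10).

Fix $k\in(-\pi,\pi]$ and put $\omega=2|\sin(k/2)|$. The lattice amplitude is $f_k+e_k$, where $e_k$ is the sum of the $f_{k+2\pi j}$ over $j\ne0$, up to signs. Let

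$$
S_k=\sum_{j\ne0}(k+2\pi j)^2|f_{k+2\pi j}|^2 .
$$

Since $\sum_{j\ne0}(k+2\pi j)^{-2}\le1/4$, we have $|e_k|^2\le S_k/4$. The contribution of these momenta to $f^T\Omega f-\mathcal E$ is

$$
(\omega-|k|)|f_k|^2+2\omega\,\mathrm{Re}(\bar f_ke_k)+\omega|e_k|^2-\sum_{j\ne0}|k+2\pi j|\,|f_{k+2\pi j}|^2 .
$$

In modulus, the first term is at most $\frac12k^2|f_k|^2$ and the second is at most $\frac12k^2|f_k|^2+\frac12S_k$. The last two have opposite signs, and each has modulus at most $\frac12S_k$. The total is at most $k^2|f_k|^2+S_k$, and summing over $k$ proves the claim. ∎
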